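\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{Ionization bounds at all large times for Hartree and Hartree--Fock equations with Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract }
We prove that every finite energy solution of the Hartree equation for an atom,
$i\partial_tu+\Delta u+Z|x|^{-1}u-(|x|^{-1}*|u|^2)u=0$ in $\R^3$, satisfies
$\limsup_{t\to\infty}\int_{|x|\le R}|u|^2\le 2Z$ for all $R$. No smallness or symmetry is assumed, and no time average is taken. For data of finite variance, the local kinetic energy is asymptotically at most $2Z^3$. Lenzmann and Lewin \cite{LL} conjectured pointwise bounds of this kind and proved a time-averaged mass bound with constant $4Z$. We also obtain pointwise bounds for the Hartree--Fock equation.

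\noindent{\bf MR Subject Classification:} 35Q55, 35B40, 81V45.

\section{Introduction}\label{se1}

This paper concerns the Hartree and Hartree--Fock equations with an attractive Coulomb potential:
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\displaystyle i\partial_tu+\Delta u+\frac{Z}{|x|}u-\Big(\frac1{|x|}*\rho\Big)u+\kappa\int\frac{\gamma(x,y)}{|x-y|}\,u(y)\dd y=0,\\[2mm]
u(0,x)=u_0(x).
\end{array}\right.
\end{equation}
Here $u=(u^1,\dots,u^n):\R\times\R^3\to\mathbb C^n$, $Z>0$, $\kappa\in\{0,1\}$, and
$$\gamma(x,y)=\sum_{l=1}^nu^l(x)\overline{u^l(y)},\qquad \rho(x)=\gamma(x,x)=|u(x)|^2 .$$
We call \eqref{eq} the Hartree equation when $\kappa=0$, the main case being $n=1$, and the Hartree--Fock equation when $\kappa=1$. The mass $N(u)=\|u\|_2^2$ and the energy
$$E(u)=\|\nabla u\|_2^2-Z\int\frac{\rho(x)}{|x|}\dd x+\frac12\iint\frac{\rho_2(x,y)}{|x-y|}\dd x\dd y$$
are conserved. The pair density $\rho_2(x,y)=\rho(x)\rho(y)-\kappa|\gamma(x,y)|^2$ is nonnegative.

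Equation \eqref{eq} is the mean field model for the electrons of an atom with nuclear charge $Z$, and $N(u)$ is the number of electrons. The nucleus attracts the electrons, while they repel each other. One expects an atom that starts with too many electrons to lose the excess for good.

Our aim is to prove this. We show that at all large times the number of electrons near the nucleus is bounded in terms of $Z$ alone. For the Hartree equation the bound is $2Z$, the constant found by Lieb \cite{Lieb} in the stationary problem.

When $Z=0$, solutions of the Hartree equation disperse. Decay for large data of finite variance follows from the pseudo-conformal law \cite{GV,HO}, and Hayashi and Naumkin \cite{HN} proved modified scattering for small data. For recent work on modified scattering with singular external potentials, see Xie \cite{Xie}.

When $Z>0$, there are infinitely many stationary states \cite{LS,Lions}. In Hartree theory Lieb's argument \cite{Lieb} shows that their mass is less than $2Z$. The largest mass of a minimizer exceeds $Z$ \cite{BL}, is numerically about $1.21Z$ \cite{Ba}, and is at most $1.5211Z$ \cite{BT}. For Hartree--Fock minimizers, Solovej \cite{So} proved the bound $Z+C$.

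Much less is known for the time-dependent problem. Lenzmann and Lewin \cite{LL} conjectured that every weak limit point of a solution is a stationary state. As a weaker statement, they conjectured that the local mass and the local kinetic energy obey the stationary bounds as $t\to\infty$, pointwise in time. For the Hartree equation they proved
\begin{equation}\label{LLbound}
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_{|x|\le R}|u(t,x)|^2\dd x\dd t\le 4Z,
\end{equation}
with $2Z$ for radial solutions. They also proved an averaged bound for the local kinetic energy, and the analogue of \eqref{LLbound} with $4Z+1$ for the Hartree--Fock equation. Such estimates allow an arbitrarily large mass to return to the nucleus along a sparse sequence of times. As far as we know, no bound independent of the data has been obtained without the time average. For a power nonlinearity and a compactly supported potential, Tao \cite{Tao} proved a universal pointwise bound for radial solutions in dimensions $d\ge11$. His proof uses dispersive decay that is not available for \eqref{eq}. See \cite{LiuS,SS} for further large data results with localized interactions.

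In the Hartree--Fock case we make the usual assumption on the data.

\medskip
\noindent{\bf Pauli Hypothesis}\\
If $\kappa=1$, the operator on $L^2(\R^3)$ with kernel $\gamma$ satisfies $0\le\gamma\le1$.
\medskip

This holds for orthonormal $u^1,\dots,u^n$, and it is preserved by the flow and by weak limits. Our main results are the following.

\begin{Theorem}\label{th1}
Let $\kappa=0$ and $u_0\in H^1$. Then the solution of \eqref{eq} satisfies, for every $R>0$,
\begin{equation}\label{mass}
\limsup_{t\to\infty}\int_{|x|\le R}|u(t,x)|^2\dd x\le 2Z .
\end{equation}
If in addition $|x|u_0\in L^2$, then
\begin{equation}\label{kin}
\limsup_{t\to\infty}\int_{|x|\le R}|\nabla u(t,x)|^2\dd x\le 2Z^3 .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{th2}
Let $\kappa=1$, and let $u_0\in H^1$ satisfy the Pauli Hypothesis. Then \eqref{mass} holds with $4Z+1$ in place of $2Z$. For $Z\ge2$ it also holds with $2Z+CZ/\log Z$. If in addition $|x|u_0\in L^2$, then \eqref{kin} holds with $CZ^2(1+Z)^{1/3}$ in place of $2Z^3$. Here $C$ is an absolute constant.
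\end{Theorem}

\begin{remark}
Estimate \eqref{mass} removes the time average from \eqref{LLbound}, and it gives the constant $2Z$ without radial symmetry. We do not obtain the sharp stationary constants conjectured in \cite{LL}, and we do not prove that the limit points are stationary. We also do not know whether finite variance is needed for \eqref{kin}.
\end{remark}

Our starting point is the commutator method of Cuccagna, Georgiev and Visciglia \cite{CGV}, carried to higher dimensions by Li and Zhao \cite{LZ}. These authors use the operator
$$|J_V(t)|^s=M(t)\big(t^2(-\Delta+V)\big)^{s/2}M(-t),\qquad M(t)=e^{i|x|^2/4t}.$$
Since $M(t)$ commutes with potentials, the commutator of $|J_V|^s$ with the linear equation is governed by the virial term $2V+x\cdot\nabla V$. For an atom, $-\Delta+V$ has infinitely many negative eigenvalues, and solutions need not decay. We therefore take $s=1$ and work with quadratic forms. We localize the form at a radius $R$, and we treat the time origin in $M(t)$ as a free parameter. This gives the identity
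\begin{equation}\label{intro}
(\partial_t+\delta\partial_R)(p-\delta q)=\K_R\big(e^{-i\delta|x|^2/4R}u\big),\qquad \delta\in\R .
\end{equation}
Here $p(t,R)$ and $q(t,R)$ measure the radial momentum and the mass outside radius $R$, and $\K_R$ is a localized virial. It is built on the weight $|x|-\arctan|x|$ of \cite{LL}. Convex weights that move with time go back to Graf \cite{Gr}, and were used for nonlinear equations by Nakanishi \cite{Na}.

Three new steps lead from \eqref{intro} to the theorems. First, an exact identity for the Coulomb field shows that $\K_R$ is positive for large $R$ once the mass inside radius $R$ exceeds $2Z$, whatever the angular distribution. Second, we integrate \eqref{intro} along a path on which $R$ grows and then shrinks. This shows that $p(\cdot,R)$ can never drop by more than $CR^{-1/2}$, however long one waits. It follows that every limit solution satisfies $|p|\le CR^{-1/2}$ at all times. Third, we let the solution choose the path, by keeping $q(t,R(t))$ constant. If a limit solution had mass larger than $2Z$, then $p$ would blow up in finite time along this path. The general scheme, in which one passes to limit solutions and proves a rigidity theorem for them, is that of \cite{MM,Tao}.

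Section \ref{se2} contains the estimates at fixed time. In Section \ref{se3} we derive \eqref{intro} and prove Theorems \ref{th1} and \ref{th2}.

\vskip 0.2in
{\bf Notation and Preliminaries }
The letter $C$ denotes a positive constant whose value may vary. We write $r=|x|$ and $\hat x=x/r$, and $\nabla_\perp=\nabla-\hat x\,\partial_r$ is the angular gradient. Products of $\mathbb C^n$-valued functions are summed over the components. The current is $j=\mathrm{Im}(\bar u\nabla u)$. For $s\ge0$ put
$$a(s)=s-\arctan s,\qquad \beta(s)=\frac1{1+s^2},\qquad b=a'=s^2\beta=1-\beta,\qquad h=sb-a .$$
Then $h'=sb'>0$ for $s>0$, and $h$ increases from $0$ to $\pi/2$. For $R>0$ we set
$$a_R(x)=R\,a(r/R),\qquad N_R(f)=\int\beta(r/R)|f|^2\dd x .$$

\begin{Proposition}[Cauchy problem, \cite{CG,Ca,LL}]\label{cauchy}
For $u_0\in H^1$, equation \eqref{eq} has a unique solution $u\in C(\R;H^1)$, and it depends continuously on $u_0$. The energy and the products $\langle u^l,u^{l'}\rangle$ are conserved, so $u$ is bounded in $H^1$. The properties $u\in H^2$ and $|x|u\in L^2$ are preserved.
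\end{Proposition}

For a real weight $\psi$, define
\begin{align}\label{Kdef}
\K_\psi(f)={}&\int\Big(4\nabla^2\psi(\nabla f,\nabla\bar f)-\Delta^2\psi\,|f|^2-2Z\frac{x\cdot\nabla\psi}{|x|^3}|f|^2\Big)\dd x\notag\\
&+\iint\frac{(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)}{|x-y|^3}\,\rho_2(x,y)\dd x\dd y,
\end{align}
where $\rho_2$ is formed from $f$. We abbreviate $\K_R=\K_{a_R}$.

\begin{Proposition}[Virial identities, \cite{Ca,LL}]\label{virial}
Every $H^1$ solution satisfies $\partial_t\rho=-2\,\mathrm{div}\,j$ and
$$\frac{\mathrm d}{\mathrm dt}\,2\int\nabla\psi\cdot j\dd x=\K_\psi(u)$$
for $\psi=a_R$. If $|x|u_0\in L^2$, the same identity holds for $\psi=|x|^2/2$, and $\frac{\mathrm d}{\mathrm dt}\int|x|^2\rho=4\int x\cdot j$.
\end{Proposition}

For $\psi=a_R$ this is a direct computation when $u_0\in H^2$. It extends to $H^1$ by continuity, because the derivatives of $a_R$ of orders one to three are bounded and $|\Delta^2a_R|\le C_R/r$.

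\begin{Proposition}[Weak continuity]\label{weak}
Let $u_m$ and $\tilde u$ be solutions with $u_m(0)\rightharpoonup\tilde u(0)$ in $H^1$. Then $u_m(t)\rightharpoonup\tilde u(t)$ in $H^1$ for every $t$.
\end{Proposition}

\begin{proof}
The sequence is bounded in $L^\infty_tH^1\cap W^{1,\infty}_tH^{-1}$. Hence every subsequence has a further subsequence that converges weakly in $H^1$ at each time, and strongly in $C_{loc}(\R;L^2_{loc})$. The potentials $|x|^{-1}*(u_m^l\overline{u_m^{l'}})$ are uniformly bounded. They converge pointwise, since the region $|x-y|>L$ contributes $O(1/L)$. So the limit solves \eqref{eq} and belongs to $L^\infty_tH^1$. Hardy's inequality gives $\||x|^{-1}*(fg)\|_\infty\le2\|f\|_2\|\nabla g\|_2$, so the nonlinearity is Lipschitz in $L^2$ on bounded subsets of $H^1$. By Gronwall's inequality the limit is $\tilde u$.
\end{proof}

\section{Coulomb estimates}\label{se2}

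The goal of this section is the lower bound for $\K_R$ in Lemma \ref{lower}. Near the origin $\nabla a_R$ is close to a multiple of $|x|x$, so we begin with the kernel
$$k(x,y)=\frac{(|x|x-|y|y)\cdot(x-y)}{|x-y|^3}.$$
Let $r=|x|$, $s=|y|$, and let $\theta$ be the angle between $x$ and $y$. For any function $g$,
\begin{equation}\label{angle}
(g(r)\hat x-g(s)\hat y)\cdot(x-y)=(g(r)-g(s))(r-s)+(g(r)s+g(s)r)(1-\cos\theta).
\end{equation}
Take $g(r)=r^2$ and use $|x-y|^2=(r-s)^2+2rs(1-\cos\theta)$. This gives
\begin{equation}\label{kform}
k=\frac1{2w}\Big(1+\frac{\tau^2}{w^2}\Big),\qquad w=\frac{|x-y|}{r+s},\quad \tau=\frac{|r-s|}{r+s}.
\end{equation}
Since $\tau\le w\le1$, we have
\begin{equation}\label{kbounds}
\frac12\le\frac1{2w}\le k\le\frac1w .
\end{equation}
The bound $k\ge\frac12$ is the one behind \eqref{LLbound}. After integration it improves by a factor of two. A reduction to radial densities in a similar spirit, for other kernels, was used for the stationary problem in \cite{HPS}.

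\begin{Lemma}\label{field}
For every nonnegative $\nu\in L^1(\R^3)$,
$$\iint k(x,y)\nu(x)\nu(y)\dd x\dd y\ge\Big(\int\nu\Big)^2 .$$
\end{Lemma}

\begin{proof}
First let $\nu\in C_c^\infty$. Put $m=\int\nu$, $\Phi=|x|^{-1}*\nu$ and $X=|x|x$. By symmetry and $-\Delta\Phi=4\pi\nu$,
$$\iint k\,\nu\nu=-2\int\nu\,X\cdot\nabla\Phi=\frac1{2\pi}\int\Delta\Phi\;X\cdot\nabla\Phi .$$
We have $\nabla X=r(I+\hat x\otimes\hat x)$ and $\mathrm{div}X=4r$. Therefore
$$\mathrm{div}\Big((X\cdot\nabla\Phi)\nabla\Phi-\tfrac12|\nabla\Phi|^2X\Big)=\Delta\Phi\;X\cdot\nabla\Phi-r|\nabla_\perp\Phi|^2 .$$
At infinity $\nabla\Phi=-m\hat x/r^2+O(r^{-3})$, so the flux of this vector field through large spheres tends to $2\pi m^2$. Hence
$$\iint k\,\nu\nu=m^2+\frac1{2\pi}\int|x|\,|\nabla_\perp\Phi|^2\dd x\ge m^2 .$$
Since $k$ is locally integrable, the inequality extends by mollification to bounded $\nu$ with compact support. The general case follows by monotone convergence.
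\end{proof}

To control the exchange term we need a version with a bounded kernel. The next lemma is used only for the bound $2Z+CZ/\log Z$.

\begin{Lemma}\label{trunc}
There is an absolute constant $C$ such that, for $L\ge48$ and every nonnegative $\nu\in L^1$,
$$\iint\min(k,L)\,\nu(x)\nu(y)\dd x\dd y\ge\Big(1-\frac{C}{\log L}\Big)\Big(\int\nu\Big)^2 .$$
\end{Lemma}

\begin{proof}
Let $12/L\le\varepsilon\le1/2$. Let $k_\varepsilon(x,y)$ be the average of $k(x',y')$ over the balls $|x'-x|<\varepsilon|x|$ and $|y'-y|<\varepsilon|y|$. Spreading $\nu$ over these balls preserves its integral, so Lemma \ref{field} gives
\begin{equation}\label{smear}
\iint k_\varepsilon\,\nu\nu\ge\Big(\int\nu\Big)^2 .
\end{equation}
We claim that
\begin{equation}\label{keps}
k_\varepsilon\le\min(k,L)+C\varepsilon w^{-2}\,1_{\{w\ge\varepsilon/12\}} .
\end{equation}
The Coulomb potential of a unit charge spread uniformly over a ball of radius $\ell$ is at most $3/(2\ell)$. Applying this to the larger ball and using \eqref{kbounds}, we find $k_\varepsilon\le6/\varepsilon$.

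If $w<\varepsilon/12$, then $k\ge6/\varepsilon$ and $L\ge6/\varepsilon$, so \eqref{keps} holds. If $\varepsilon/12\le w\le8\varepsilon$, it holds because $6/\varepsilon\le C\varepsilon w^{-2}$. If $w>8\varepsilon$, then $k\le L$. In this case, replacing $(x,y)$ by $(x',y')$ changes $w$ and $\tau$ by at most $4\varepsilon$, so \eqref{kform} gives $k_\varepsilon\le k+C\varepsilon w^{-2}$. This proves \eqref{keps}.

Now sum \eqref{keps} over the dyadic numbers $\varepsilon\in[12/L,1/2]$. Their number $D$ satisfies $D\ge C^{-1}\log L$. The sum of the error terms vanishes if $w<1/L$. Otherwise $k\le L$, and that sum is at most $C/w\le2Ck$. By \eqref{smear},
$$D\Big(\int\nu\Big)^2\le(D+C)\iint\min(k,L)\,\nu\nu ,$$
which proves the lemma.
\end{proof}

We now fix two constants $\lambda$ and $N_*$. If $\kappa=0$, let
$$\lambda=1,\qquad N_*=2Z .$$
If $\kappa=1$, let $\lambda,L>0$ be any pair such that
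\begin{equation}\label{pair}
\iint\min(k,L)\,\nu\nu\ge\lambda\Big(\int\nu\Big)^2\quad\text{for all }0\le\nu\in L^1,
\end{equation}
and let $N_*=(2Z+L)/\lambda$. By \eqref{kbounds} we may take $\lambda=L=\frac12$, which gives $N_*=4Z+1$. For large $Z$, Lemma \ref{trunc} allows $L=\sqrt Z$ and $\lambda=1-C/\log L$, which gives $N_*\le2Z+CZ/\log Z$.

\begin{Lemma}[Virial estimate]\label{lower}
Let $g\in H^1$ satisfy the Pauli Hypothesis, let $\sigma\in\R$, and put $f=e^{i\sigma|x|^2}g$. Then for every $R>0$,
\begin{equation}\label{Klow}
\K_R(f)\ge\frac{N_R(g)}{R^2}\Big(\lambda\big(N_R(g)-N_*\big)-\frac2R\Big).
\end{equation}
In particular,
\begin{equation}\label{Kcrude}
\K_R(f)\ge-C_0R^{-2}\quad\text{for }R\ge1,\qquad C_0=\frac{(\lambda N_*+2)^2}{4\lambda}.
\end{equation}
Moreover, $\K_R$ is sequentially lower semicontinuous for the weak topology of $H^1$.
\end{Lemma}

\begin{proof}
The phase changes neither $\rho$, nor $\rho_2$, nor $|\nabla_\perp g|$. Since $s^2b'(s)$ is bounded, all the integrals in $\K_R(f)$ converge. We treat the terms of \eqref{Kdef} in three steps.

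{\bf Step 1.} The kinetic terms. For $R=1$ we have $\Delta^2a_1=b'''+4b''/r$. An integration by parts gives
$$\int b'|\partial_rf+f/r|^2\dd x=\int\Big(b'|\partial_rf|^2-\frac{b''}{r}|f|^2\Big)\dd x .$$
After rescaling, the first two terms of $\K_R(f)$ are therefore equal to
\begin{equation}\label{kinform}
\int\Big(\frac4R\,b'(r/R)\,|\partial_rf+f/r|^2+\frac4r\,b(r/R)\,|\nabla_\perp f|^2-\frac1{R^3}b'''(r/R)\,|f|^2\Big)\dd x .
\end{equation}
Now $b'''(s)=24s(s^2-1)(1+s^2)^{-4}$. Since $s/(1+s^2)\le\frac12$ and $(s^2-1)/(1+s^2)^2\le\frac18$, we have $b'''\le2\beta$. Thus \eqref{kinform} is at least $-2R^{-3}N_R(g)$.

{\bf Step 2.} The Coulomb terms. The contribution of the nucleus is exactly $-2ZR^{-2}N_R(g)$. For the repulsion, we use
$$b(r)-b(s)=\beta(r)\beta(s)(r^2-s^2),\qquad b(r)s+b(s)r\ge\beta(r)\beta(s)(r^2s+s^2r).$$
Together with \eqref{angle} and rescaling, these give
\begin{equation}\label{kernel}
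\frac{(\nabla a_R(x)-\nabla a_R(y))\cdot(x-y)}{|x-y|^3}\ge R^{-2}\,\beta(|x|/R)\,\beta(|y|/R)\,k(x,y)\ge0 .
\end{equation}
If $\kappa=0$, we apply Lemma \ref{field} to $\nu=\beta(r/R)\rho$. The double integral in \eqref{Kdef} is then at least $R^{-2}N_R(g)^2$.

If $\kappa=1$, we first replace $k$ by $\min(k,L)$, which is allowed because $\rho_2\ge0$. The Pauli Hypothesis gives $\int|\gamma(x,y)|^2\dd y\le\rho(x)$, and hence
$$\iint\beta(|x|/R)\,\beta(|y|/R)\,|\gamma(x,y)|^2\dd x\dd y\le N_R(g).$$
By \eqref{pair}, the double integral in \eqref{Kdef} is at least $R^{-2}\big(\lambda N_R(g)^2-LN_R(g)\big)$.

In both cases we obtain \eqref{Klow}. Minimizing over the value of $N_R(g)$ gives \eqref{Kcrude}.

{\bf Step 3.} Semicontinuity. The first two terms of \eqref{kinform} are nonnegative continuous quadratic forms on $H^1$, so they are weakly lower semicontinuous. The terms containing $b'''$ and $Z$ have bounded weights that vanish at infinity, so they are weakly continuous by Rellich's theorem. The double integral has a nonnegative integrand by \eqref{kernel}. Fatou's lemma applies to it along almost everywhere convergent subsequences.
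\end{proof}

\section{The commutator identity and proof of Theorems \ref{th1} and \ref{th2}}\label{se3}

In subsection \ref{sub1} we derive the commutator identity and use it to bound the mass of limit solutions. In subsection \ref{sub2} we deduce the theorems. All solutions in this section are $H^1$ solutions that satisfy the Pauli Hypothesis.

\subsection{The commutator identity}\label{sub1}

For a solution $u$, and for $t\in\R$ and $R>0$, define
$$p(t,R)=2\int b(r/R)\,\hat x\cdot j\dd x,\qquad q(t,R)=\int h(r/R)\,\rho\dd x .$$
The function $p$ is bounded, and $0\le q\le\frac\pi2N(u)$. For fixed $t$, both tend to $0$ as $R\to\infty$, by dominated convergence.

\begin{Lemma}\label{comm}
The functions $p$ and $q$ are $C^1$ on $\R\times(0,\infty)$. For every $\delta\in\R$,
\begin{equation}\label{id}
(\partial_t+\delta\partial_R)p-\delta\,(\partial_t+\delta\partial_R)q=\K_R\big(e^{-i\delta|x|^2/4R}u(t)\big).
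\end{equation}
\end{Lemma}

On the line $R=\delta(t-t_0)$, the function on the right is $M(t-t_0)^{-1}u(t)$. So \eqref{id} is a localized form of the commutator identity for $J$, with the time origin at $t_0$.

\begin{proof}
Write $s=r/R$. By Proposition \ref{virial} and $h'=sb'$,
\begin{equation}\label{partials}
\partial_tp=\K_R(u),\qquad \partial_tq=-\partial_Rp=\frac2R\int sb'(s)\,\hat x\cdot j\dd x,\qquad \partial_Rq=-\frac1R\int s^2b'(s)\,\rho\dd x .
\end{equation}
These expressions are continuous in $(t,R)$ because $u\in C(\R;H^1)$. For $f=e^{-i\delta|x|^2/4R}u$ we have
$$|\partial_rf|^2=|\partial_ru|^2-\delta s\,\hat x\cdot j+\tfrac14\delta^2s^2\rho .$$
The phase affects only the term $\frac4R\int b'(s)|\partial_rf|^2$ of \eqref{Kdef}. Hence
$$\K_R(f)=\K_R(u)-\frac{4\delta}R\int sb'(s)\,\hat x\cdot j\dd x+\frac{\delta^2}R\int s^2b'(s)\,\rho\dd x .$$
By \eqref{partials}, this is \eqref{id}.
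\end{proof}

At fixed $R$, estimate \eqref{Kcrude} allows $p$ to decrease by $C_0R^{-2}$ per unit time. Moving the radius gives a bound that does not depend on the length of the time interval.

\begin{Lemma}[Almost monotonicity]\label{mono}
Let $N(u)\le N$ and $C_1=\pi N+2C_0$. If $R_1,R_2\ge R\ge1$ and $t_2-t_1\ge R^{1/2}|R_2-R_1|$, then
$$p(t_2,R_2)\ge p(t_1,R_1)-C_1R^{-1/2}.$$
\end{Lemma}

\begin{proof}
Let $\delta=R^{-1/2}$, and for $t_1\le t\le t_2$ put
$$\varrho(t)=\min\{R_1+\delta(t-t_1),\ R_2+\delta(t_2-t)\}.$$
By the hypothesis, $\varrho(t_1)=R_1$ and $\varrho(t_2)=R_2$. The path has at most two segments, with slopes $\delta$ and $-\delta$, and $\varrho\ge R$ on both. Therefore
$$\int_{t_1}^{t_2}\varrho(t)^{-2}\dd t\le\frac2{\delta R}.$$
On the segment with slope $\pm\delta$, Lemma \ref{comm} and \eqref{Kcrude} give
$$\frac{\mathrm d}{\mathrm dt}(p\mp\delta q)(t,\varrho(t))\ge-C_0\,\varrho(t)^{-2}.$$
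The term $\delta q$ changes by at most $\frac\pi2N\delta$ on each segment. Integrating, we obtain
$$p(t_2,R_2)-p(t_1,R_1)\ge-\pi N\delta-\frac{2C_0}{\delta R}=-C_1R^{-1/2}.\qedhere$$
\end{proof}

We call a solution \emph{non-radiative} if, for some constant $C$,
\begin{equation}\label{nonrad}
|p(t,R)|\le CR^{-1/2}\qquad\text{for all }t\in\R,\ R\ge1 .
\end{equation}
The rate $R^{-1/2}$ is that of the speed on a Kepler orbit of radius $R$.

\begin{Lemma}\label{limit}
Let $u$ be a solution, let $t_m\to\infty$, and suppose that $u(t_m)\rightharpoonup u_*$ in $H^1$. Then the solution $\tilde u$ with $\tilde u(0)=u_*$ is non-radiative.
\end{Lemma}

\begin{proof}
Let $\tilde p$ denote the function $p$ formed from $\tilde u$. Since $N(\tilde u)\le N(u)$, Lemma \ref{mono} applies to both solutions with the same $C_1$. We argue in three steps, with $R\ge1$ throughout.

{\bf Step 1.} Oscillation of $p$. Lemma \ref{mono} with $R_1=R_2=R$ gives
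$$\liminf_{t\to\infty}p(t,R)\ge p(t_1,R)-C_1R^{-1/2}$$
for every $t_1$. Since $p$ is bounded, it follows that
\begin{equation}\label{osc}
\limsup_{t\to\infty}p(t,R)-\liminf_{t\to\infty}p(t,R)\le C_1R^{-1/2}.
\end{equation}

{\bf Step 2.} Passage to the limit. By Proposition \ref{weak}, $u(t_m+s)\rightharpoonup\tilde u(s)$ for every $s$. By Lemma \ref{lower}, $\K_R$ is weakly lower semicontinuous and bounded below. For $s_1\le s_2$, Fatou's lemma and \eqref{osc} now give
\begin{align}\label{upper}
\tilde p(s_2,R)-\tilde p(s_1,R)&=\int_{s_1}^{s_2}\K_R(\tilde u(s))\dd s\le\liminf_{m\to\infty}\int_{s_1}^{s_2}\K_R(u(t_m+s))\dd s\notag\\
&=\liminf_{m\to\infty}\big(p(t_m+s_2,R)-p(t_m+s_1,R)\big)\le C_1R^{-1/2}.
\end{align}

{\bf Step 3.} Comparison with a large radius. Fix $t$ and $R'\ge R$, and let $s=|t|+R^{1/2}R'$. Apply Lemma \ref{mono} to $\tilde u$, and then \eqref{upper} at radius $R'$. This gives
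\begin{align*}
\tilde p(t,R)&\le\tilde p(s,R')+C_1R^{-1/2}\le\tilde p(0,R')+2C_1R^{-1/2},\\
\tilde p(t,R)&\ge\tilde p(-s,R')-C_1R^{-1/2}\ge\tilde p(0,R')-2C_1R^{-1/2}.
\end{align*}
Letting $R'\to\infty$, we obtain \eqref{nonrad} with $C=2C_1$.
\end{proof}

\begin{Lemma}[Rigidity]\label{rigid}
Every non-radiative solution satisfies $N(u)\le N_*$.
\end{Lemma}

\begin{proof}
Suppose that $N=N(u)>N_*$. Put $\eta=(N-N_*)/3$ and $R_*=\max\{1,2/(\lambda\eta)\}$.

{\bf Step 1.} Choice of the path. By Hardy's inequality and the $H^1$ bound, there is $\ell>0$ such that
$$\int_{|x|\le\ell}\rho\dd x\le4\ell^2\|\nabla u(t)\|_2^2\le\frac N2\qquad\text{for all }t .$$
Therefore
\begin{equation}\label{qlow}
q(t,R_*)\ge\tfrac12N\,h(\ell/R_*)\qquad\text{for all }t .
\end{equation}
Next, choose $\varepsilon>0$ with $\varepsilon^2N\le\eta/2$. We have $b(s)\le\varepsilon^2$ for $s\le\varepsilon$, and $b(s)\le1\le h(s)/h(\varepsilon)$ for $s\ge\varepsilon$. Hence
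\begin{equation}\label{outside}
N-N_R(u(t))=\int b(r/R)\,\rho\dd x\le\frac\eta2+\frac{q(t,R)}{h(\varepsilon)} .
\end{equation}
Fix $\mu$ with
$$0<\mu<\min\big\{\tfrac12N\,h(\ell/R_*),\ \tfrac12\eta\,h(\varepsilon)\big\}.$$
By \eqref{partials} we have $\partial_Rq<0$, and $q(t,R)\to0$ as $R\to\infty$. In view of \eqref{qlow}, for each $t\in\R$ there is a unique $R(t)>R_*$ such that
$$q(t,R(t))=\mu .$$
By the implicit function theorem, $R(t)$ is $C^1$. By \eqref{outside},
\begin{equation}\label{inside}
N_{R(t)}(u(t))\ge N-\eta=N_*+2\eta .
\end{equation}

{\bf Step 2.} The momentum along the path. Let $P(t)=p(t,R(t))$. At each time $t$, apply Lemma \ref{comm} with $\delta=R'(t)$. Since $q$ is constant along the path, $(\partial_t+\delta\partial_R)q=0$ at $(t,R(t))$. Thus
$$P'(t)=\K_{R(t)}\big(e^{-iR'(t)|x|^2/4R(t)}u(t)\big).$$
Estimate \eqref{Klow} does not depend on the phase, so no bound on $R'(t)$ is needed. Together with \eqref{inside} and $2/R(t)\le\lambda\eta$, it gives
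\begin{equation}\label{Pprime}
P'(t)\ge\lambda\eta(N-\eta)\,R(t)^{-2}>0 .
\end{equation}

{\bf Step 3.} Blow-up. By \eqref{nonrad}, $|P(t)|\le CR(t)^{-1/2}$. So \eqref{Pprime} implies
$$P'(t)\ge c\,P(t)^4\qquad\text{for all }t\in\R,$$
with some $c>0$. Since $P$ is strictly increasing, $P(t_0)\ne0$ for some $t_0$. If $P(t_0)>0$, then $P^{-3}$ is positive on $[t_0,\infty)$ and has derivative at most $-3c$ there, which is impossible. If $P(t_0)<0$, the same argument applies to $-P(-t)$. This contradiction proves the lemma.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}\label{sub2}

We first prove the mass bounds. Fix $R>0$, and choose $t_m\to\infty$ along which $\int_{|x|\le R}|u(t_m)|^2$ tends to its upper limit. After passing to a subsequence, $u(t_m)\rightharpoonup u_*$ in $H^1$. By Lemmas \ref{limit} and \ref{rigid}, every such weak limit satisfies
\begin{equation}\label{limitmass}
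\|u_*\|_2^2\le N_* .
\end{equation}
Rellich's theorem then gives
$$\limsup_{t\to\infty}\int_{|x|\le R}|u(t,x)|^2\dd x=\int_{|x|\le R}|u_*|^2\dd x\le N_* .$$
For $\kappa=0$ this is \eqref{mass}. For $\kappa=1$ it gives the bound $4Z+1$, and the bound $2Z+CZ/\log Z$ for large $Z$. After enlarging $C$, the second bound follows from the first for the remaining $Z\ge2$.

Now assume that $|x|u_0\in L^2$, and put $v(t)=M(-t)u(t)$ for $t\ge1$. The quantity $t^2E(v)$ is the nonlinear analogue of $\||J_V|u\|_2^2$. We have
$$\|\nabla v\|_2^2=\|\nabla u\|_2^2-\frac1t\int x\cdot j+\frac1{4t^2}\int|x|^2\rho,$$
and therefore
$$tE(v)=tE(u)-\int x\cdot j+\frac1{4t}\int|x|^2\rho .$$
Both Coulomb terms are homogeneous of degree $-1$, so $\K_{|x|^2/2}(u)=2\|\nabla u\|_2^2+2E(u)$. Proposition \ref{virial} then yields the pseudo-conformal law
$$\frac{\mathrm d}{\mathrm dt}\big(tE(v(t))\big)=-\|\nabla v(t)\|_2^2\le0 .$$
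Hence $E(v(t))\le E(v(1))/t$. Since $\rho_2\ge0$, it follows that
\begin{equation}\label{Jbound}
\|\nabla v(t)\|_2^2\le Z\int\frac{|u(t,x)|^2}{|x|}\dd x+\frac{E(v(1))}t .
\end{equation}
In particular $T=\limsup_{t\to\infty}\|\nabla v(t)\|_2^2$ is finite.

Choose $t_m\to\infty$ such that $\|\nabla v(t_m)\|_2^2\to T$ and $u(t_m)\rightharpoonup u_*$ in $H^1$. Since $M(-t_m)\to1$ locally uniformly, we also have $v(t_m)\rightharpoonup u_*$, and so $\|\nabla u_*\|_2^2\le T$. The functional $f\mapsto\int|f|^2/|x|$ is weakly continuous on $H^1$. Thus \eqref{Jbound} gives
\begin{equation}\label{Tbound}
T\le Z\int\frac{|u_*|^2}{|x|}\dd x .
\end{equation}

If $\kappa=0$, we use the inequality $\int|f|^2/|x|\le\|f\|_2\|\nabla f\|_2$. With \eqref{limitmass} and \eqref{Tbound}, it gives $T\le Z(2Z)^{1/2}T^{1/2}$, that is, $T\le2Z^3$.

If $\kappa=1$, put $\rho_*=|u_*|^2$. The Lieb--Thirring inequality \cite{LT} states that $\int\rho_*^{5/3}\le C\|\nabla u_*\|_2^2$ under the Pauli Hypothesis. Splitting the integral at $|x|=\ell$ and optimizing in $\ell$, we find
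$$\int\frac{\rho_*}{|x|}\dd x\le\inf_{\ell>0}\Big(C\ell^{1/5}\|\rho_*\|_{5/3}+\frac{\|\rho_*\|_1}{\ell}\Big)\le C\|\rho_*\|_1^{1/6}\|\rho_*\|_{5/3}^{5/6}\le C(4Z+1)^{1/6}T^{1/2}.$$
By \eqref{Tbound}, $T\le CZ^2(1+Z)^{1/3}$.

Finally, for every $R>0$,
$$\|\nabla u(t)\|_{L^2(|x|\le R)}\le\|\nabla v(t)\|_2+\frac R{2t}\|u_0\|_2 .$$
The upper limit of the local kinetic energy is therefore at most $T$. This completes the proof of both theorems. \qed

\end{document}
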